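\documentclass[english,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{babel}

\begin{document}

\title{The MTZ phase transition and the quasinormal modes of the fully coupled system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the mode stability problem behind the phase transition between the
topological black hole and the hairy Mart\'{\i}nez--Troncoso--Zanelli (MTZ)
black hole. The coupled perturbations of the metric and the scalar field
decouple exactly, together with their boundary conditions, at every temperature
and for every harmonic of a compact horizon. From the decoupled equations we
prove that the hairy black hole is mode stable if and only if $T\le T_c$, and
the bare one if and only if $T\ge T_c$. Stability is exchanged through one
quasinormal mode, with $\omega=\pm i\pi(T-T_c)$ at leading order. We also obtain
the first-order shift of the oscillating overtones in closed form. This proves
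the reversal of slope that was observed numerically with a frozen metric, and
extends it to the coupled system. It also shows that the same reversal occurs
in pure Einstein gravity, which has no hairy phase.
\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole returns to equilibrium through its quasinormal modes
(QNMs) \cite{reviews}. In anti-de Sitter (AdS) space their frequencies give the
relaxation rates of the dual thermal state \cite{HH}, so one expects them to
respond to a phase transition. An exactly known example is the transition
between the vacuum topological black hole (TBH) and the MTZ black hole
\cite{MTZ}. The two families meet at a temperature $T_c$, and the hairy one has
the lower free energy below $T_c$.

Koutsoumbas {\it et al.} \cite{KMPS} noticed that the line formed by the
electromagnetic QNMs in the complex plane has negative slope above $T_c$ and
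positive slope below it. Shen {\it et al.} \cite{Shen} found the same reversal
for scalar perturbations. Their evidence was numerical, for one harmonic and
three radii near the critical one, and they neglected the perturbation of the
metric. Singular behavior of parts of the spectrum at $T_c$ was reported in
\cite{KPS08}. Slopes of test field frequencies have since become a common
diagnostic of black hole phase transitions \cite{slopes}, although the
significance of such coincidences has been questioned \cite{BC}.

Less is known when the metric is allowed to fluctuate. Stability of the MTZ
black hole for $T<T_c$ was reported in \cite{KPS09}; to our knowledge that
analysis concerns perturbations that are constant along the horizon. For this
homogeneous sector a general master equation and a necessary condition for
stability are given in \cite{AAO}. Vector and tensor perturbations of
Einstein-scalar black holes were treated in \cite{ABS,JRR}. For the TBH,
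gravitational stability was studied in \cite{BM} and scalar condensation in
\cite{condense}, and a marginal scalar mode at zero mass was found in
\cite{Belin}. The difficult sector consists of the inhomogeneous polar
perturbations of the hairy solution, where the scalar field mixes with the
graviton. Jansen, Rostworowski and Rutkowski \cite{JRR} reduced this sector, on
a general background, to two coupled equations, which in general cannot be
separated. We know of no decoupling or stability proof for it on the MTZ
background.

Is the thermodynamically preferred black hole stable against all modes, and at
all temperatures? Which mode drives the transition? Does the reversal of slope
survive the back-reaction, and what does it measure? We answer these questions
analytically. After fixing the notation in Sec.~II, we show in Sec.~III that
the polar equations and their boundary conditions decouple on the MTZ
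background. In Sec.~IV we use this to prove that the two black holes exchange
stability exactly at $T_c$. In Sec.~V we compute the critical mode and the
slope of the overtones.

\section{The bare and the hairy topological black holes}

We set $8\pi G$ and the AdS radius to one. The theory of \cite{MTZ} is then
\begin{equation}
I=\int d^4x\sqrt{-g}\Big[\frac R2-\frac12(\partial\phi)^2-U(\phi)\Big],
\qquad U=-3\cosh\big(\sqrt{2/3}\,\phi\big).
\end{equation}
Both black holes have the form
\begin{equation}
ds^2=A(-dt^2+dx^2)+\rho^2d\sigma^2,\qquad A=\rho^2F ,
\end{equation}
where $d\sigma^2=\sigma_{IJ}d\theta^Id\theta^J$ is the metric of a closed
connected surface $\Sigma$ of curvature $-1$. The AdS boundary is at $x=0$ and
the horizon at $x=\infty$. A prime denotes $d/dx$.

Let $r$ be the radial coordinate of \cite{MTZ} and $\mu$ the mass parameter
called $G\mu$ there. In terms of $y=(r+\mu)/r^2\in(0,1)$, the MTZ solution is
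\begin{equation}\label{mtz}
F=1-y^2,\qquad s=\sqrt{1+4\mu y},\qquad \rho^2=\frac{s}{y^2},\qquad
y'=sF,\qquad \phi=\sqrt{\tfrac32}\,\ln s .
\end{equation}
Its surface gravity is $\kappa=2\pi T=\sqrt{1+4\mu}$. In terms of
$y=1/r\in(0,1/r_+)$, the TBH is
\begin{equation}\label{tbh}
F=1-y^2-2\mu y^3,\qquad \rho=\frac1y,\qquad y'=F,\qquad \phi=0,
\end{equation}
with $2\mu=r_+^3-r_+$ and $\kappa=(3r_+^2-1)/(2r_+)$. We always assume $T>0$.
The solutions coincide at $\mu=0$, where $T=T_c=1/(2\pi)$. On each branch $\mu$
has the sign of $T-T_c$, and
\begin{equation}\label{muT}
\mu=\pi(T-T_c)+O\big((T-T_c)^2\big).
\end{equation}

Define $p=\rho'/\rho$, $m=F'/(2F)$ and $n=p+m$. The background equations are
\begin{equation}\label{bg}
p'=p^2+2pm-\tfrac12\phi'^2,\qquad m'=F-2pm,\qquad
p'+2p^2=-F-AU,\qquad \phi''+2p\phi'=AU_\phi .
\end{equation}
Both solutions satisfy $pm=F(1+3\mu y)$. For an eigenvalue $\lambda\ge0$ of the
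Laplacian of $\Sigma$ we write
\begin{equation}
L=\lambda+2,\qquad D=\lambda+\frac{2pm}{F}=L+6\mu y,\qquad \eta=\frac{D'}{D}.
\end{equation}
The condition $T>0$ makes $D$ positive up to and including the horizon. On the
MTZ background we have $m=-sy$ and $s'=2\mu F$. With $\epsilon=\mu^2F/s^2$,
differentiation of Eq.~(\ref{mtz}) gives
\begin{gather}
\phi'=\frac{\sqrt6\,\mu F}{s},\qquad \phi''=-2\sqrt6\,F(\mu y+\epsilon),\qquad
AU_{\phi\phi}=-\frac{2F(1+2\mu y)}{y^2},\qquad
\eta'+\eta^2=2m\eta+\frac{12\mu^2F^2}{D},\nonumber\\
p'=-\tfrac12AU_{\phi\phi}+F(1+4\mu y-2\epsilon),\qquad
\frac{\rho''}{\rho}=-AU_{\phi\phi}+F(2\mu y-\epsilon).\label{ids}
\end{gather}

The two phases must be compared under the same boundary conditions. Near $x=0$
one has $\rho=1/x+O(x)$, $F=1+O(x^2)$ and $\phi=\alpha x+\beta x^2+\dots$. Both
families obey
\begin{equation}\label{bc}
\beta=-\alpha^2/\sqrt6 ,
\end{equation}
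with $\alpha=\sqrt6\mu$ for the MTZ black hole and $\alpha=0$ for the TBH. This
is one of the AdS invariant boundary conditions of \cite{mixed}. We impose it
and keep the boundary metric fixed. Thus a perturbation
$(h_{\mu\nu},\delta\phi)$ is {\it admissible} if, in some gauge, $\delta\phi$
and the components $h_{\mu\nu}$ in the coordinates $(t,x,\theta^I)$ are smooth
at $x=0$, with
\begin{equation}\label{dbc}
\delta\phi=\delta\alpha\,x+\delta\beta\,x^2+\dots,\qquad
\delta\beta=-\sqrt{2/3}\,\alpha\,\delta\alpha .
\end{equation}
This differs from the Dirichlet condition used in \cite{Shen}.

A QNM is an admissible solution of the linearized equations, proportional to
$e^{-i\omega t}=e^{\gamma t}$, which is regular on the future horizon and is not
pure gauge. We leave aside the static perturbations, $\gamma=0$, and the
exceptional damped values $\gamma=-\kappa,-2\kappa,\dots$. A black hole is
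{\it mode stable} if it has no QNM with ${\rm Im}\,\omega\ge0$ and
$\omega\neq0$. A radial function is called {\it ingoing} if it equals
$e^{-\gamma x}$ times a function of $y$ that is smooth at the horizon.

\section{Coupled perturbations of the metric and the scalar field}

Perturbations split into polar, vector and tensor parts on $\Sigma$. We begin
with the polar part built on a harmonic $Y$ with $\nabla^2_\Sigma Y=-\lambda Y$
and $\lambda>0$. In the Regge--Wheeler gauge the trace-free angular equation
gives $h_{tt}=h_{xx}$. Omitting the factor $e^{\gamma t}Y$, we put
\begin{equation}
h_{tt}=h_{xx}=AH,\qquad h_{tx}=\gamma AW,\qquad
h_{IJ}=\rho^2K\sigma_{IJ},\qquad \delta\phi=\varphi .
\end{equation}
The $tI$, $xI$, $tx$ and $xx$ Einstein equations read
\begin{gather}
W'+2nW=H+K,\label{Ea}\\
H'+2nH-K'=\gamma^2W+2\phi'\varphi,\label{Eb}\\
K'=mK+pH+\tfrac12\lambda FW-\phi'\varphi,\label{Ec}\\
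\gamma^2(2pW-K)+(n+p)K'-pH'-\big(p^2+2np-\tfrac12\phi'^2\big)H
+\tfrac12F(\lambda H-LK)=\phi'\varphi'-AU_\phi\varphi .\label{Ed}
\end{gather}
Let ${\cal D}=\partial_x^2+2p\,\partial_x-\gamma^2-\lambda F$. After use of
Eq.~(\ref{Eb}), the scalar field equation is
\begin{equation}\label{Es}
({\cal D}-2\phi'^2-AU_{\phi\phi})\varphi=(\phi''-2m\phi')H .
\end{equation}

We introduce the variables
\begin{equation}
Q=K-pW,\qquad \chi=\varphi-\tfrac12\phi'W .
\end{equation}
Equations (\ref{Ea}) and (\ref{Ec}) give
\begin{equation}\label{Q1}
Q'=(m-p)Q+\tfrac12FDW-\phi'\chi .
\end{equation}
Since $D>0$, the pair $(Q,\chi)$ determines $W$, then $K$ and $\varphi$, and
finally $H$ through Eq.~(\ref{Ea}). Eliminating $H'$, $K'$ and $W'$ from
Eq.~(\ref{Ed}) leaves
\[
\tfrac12FDH-\phi'\chi'=\gamma^2Q+\big(\tfrac12LF+\tfrac12\phi'^2-nm\big)K
-\tfrac12n(\lambda F+\phi'^2)W+(n\phi'-\phi'')\chi .
\]
We differentiate Eq.~(\ref{Q1}) and insert this relation and Eq.~(\ref{Ea}).
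With $FD'=2pF-2p^2m-m\phi'^2$, which follows from Eq.~(\ref{bg}), the result is
\[
Q''-\gamma^2Q=(m-p)Q'+\big[m'-p'-m^2+(\lambda+1)F+\tfrac12\phi'^2\big]Q
+FD'W-2\phi''\chi-n\big(\tfrac12FDW-\phi'\chi\big).
\]
Applying Eq.~(\ref{Q1}) to the last bracket, we obtain
\begin{equation}\label{Q2}
{\cal D}Q=2(F-p')Q-2\phi''\chi+FD'W .
\end{equation}
Next, Eqs.~(\ref{Ea})--(\ref{Ec}) imply ${\cal D}W=(4mn-2n')W-4mH$, and
Eq.~(\ref{bg}) implies
$\phi'''+2p\phi''-AU_{\phi\phi}\phi'=2n(\phi''+2p\phi')-2p'\phi'$. Hence
\[
({\cal D}-2\phi'^2-AU_{\phi\phi})\big(\tfrac12\phi'W\big)
=(\phi''-2m\phi')H+\phi''Q-F(m\phi'/F)'\,W .
\]
Subtracting this from Eq.~(\ref{Es}) removes $H$:
\begin{equation}\label{chi2}
{\cal D}\chi=(2\phi'^2+AU_{\phi\phi})\chi-\phi''Q+F(m\phi'/F)'\,W .
\end{equation}
Set $X_1=\rho Q$, $X_2=\sqrt6\rho\chi$ and $Z=X_1/D$. When $W$ is eliminated
with Eq.~(\ref{Q1}), Eq.~(\ref{Q2}) becomes
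\begin{equation}\label{Z}
Z''-\gamma^2Z=V_ZZ-\Omega'X_2,\qquad
V_Z=\eta^2-\eta'-2m\eta+F(\lambda-6\mu y)+\tfrac12\phi'^2,\qquad
\Omega=\sqrt{\tfrac23}\,\frac{\phi'}{D}.
\end{equation}

We now specialize to the MTZ black hole with $\mu\ne0$, where two cancellations
occur. First, $\sqrt6\,m\phi'/F=-6\mu y=L-D$. Therefore $W$ drops out of the
equation for $Q+\sqrt6\chi$:
\[
{\cal D}(Q+\sqrt6\chi)=\big(2F-2p'-\sqrt6\phi''\big)Q
+\big(2\phi'^2+AU_{\phi\phi}-\sqrt{2/3}\,\phi''\big)\sqrt6\chi .
\]
Second, by Eq.~(\ref{ids}) both brackets equal
$AU_{\phi\phi}+F(4\mu y+16\epsilon)$. So $\Psi_-=X_1+X_2$ obeys an equation of
its own,
\begin{equation}\label{Vm}
\Psi_-''-\gamma^2\Psi_-=V_-\Psi_-,\qquad V_-=F(\lambda+6\mu y+15\epsilon).
\end{equation}
Substituting $X_2=\Psi_--DZ$ in Eq.~(\ref{Z}) gives
$Z''-\gamma^2Z=V_+Z-\Omega'\Psi_-$, with $V_+=V_Z+D\Omega'$. Here
$\Omega=2\mu F/(sD)$ and $D\Omega'=-4F(\mu y+\epsilon)-12\mu^2F^2/D$, so that
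Eq.~(\ref{ids}) yields
\begin{equation}\label{Vp}
V_+=F(\lambda-10\mu y-\epsilon)-2\eta' .
\end{equation}
From $\eta=3s^2\Omega$ and $3s^2=2D-(2\lambda+1)$ we find
\[
V_+-V_-=2\big(4\mu F/s-\eta\big)'=(4\lambda+2)\,\Omega' .
\]
The remaining coupling is thus removed by a combination with constant
coefficients,
\begin{equation}\label{Pp}
\Psi_+=\Psi_--(4\lambda+2)Z,\qquad \Psi_+''-\gamma^2\Psi_+=V_+\Psi_+ .
\end{equation}

Equations (\ref{Vm}) and (\ref{Pp}) are equivalent to the full polar system.
Indeed, for $\phi'\neq0$, Eqs.~(\ref{Ea})--(\ref{Ed}) are four first-order
equations for $(W,H,K,\varphi)$. They imply the angular trace equation, the $tt$
equation and the scalar equation, through the $I$, $t$ and $x$ components of the
Bianchi identity respectively. The map from their four-dimensional solution
space to pairs $(\Psi_+,\Psi_-)$ is injective, by the remark after
Eq.~(\ref{Q1}). It is therefore bijective.

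It remains to translate the boundary conditions, which could have coupled the
two equations again. An admissible perturbation is brought to the
Regge--Wheeler gauge by a vector with $\zeta^t,\zeta^I=O(x^2)$ and
$\zeta^x=\zeta_1x+\zeta_2x^2+\dots$. After the transformation,
$h_{tt}/A=2\zeta_1+2\zeta_2x+O(x^2)$ and $h_{xx}/A=2\zeta_2x+O(x^2)$, so
$\zeta_1=0$. It follows that
\begin{equation}\label{asy}
H=2\zeta_2x+O(x^2),\qquad K=-2\zeta_2x+O(x^2),\qquad
\varphi=\delta\alpha\,x+(\delta\beta+\alpha\zeta_2)x^2+O(x^3),
\end{equation}
and $W=O(x)$. Equation (\ref{Ea}) improves the last estimate to
$W=W_2x^2+O(x^3)$. Then $X_1(0)=W_2-2\zeta_2$ and
$\chi=\delta\alpha\,x+[\delta\beta-\frac12\alpha X_1(0)]x^2+\dots$. Equations
(\ref{Q1}) and (\ref{dbc}) now give, at $x=0$,
\begin{equation}\label{bcX}
X_1'=-\frac{\alpha}{\sqrt6}X_2,\qquad X_2'=-\frac{\alpha}{\sqrt6}(3X_1+2X_2).
\end{equation}
Conversely, the first of these conditions forces $W=O(x^2)$ in Eq.~(\ref{Q1}),
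and hence $K=O(x)$ and $H=-K+O(x^2)$. A gauge vector $\zeta^x\propto x^2$ then
makes $h_{\mu\nu}$ smooth, and the second condition is Eq.~(\ref{dbc}). So
Eq.~(\ref{bcX}) is equivalent to admissibility. For $\alpha=0$ it contains the
known Robin condition for vacuum perturbations \cite{Robin}. For
$\alpha=\sqrt6\mu$, using $\Psi_+(0)=X_2-3\lambda X_1/L$ and $D'(0)=6\mu$, it
becomes
\begin{equation}\label{bcP}
\Psi_-'(0)=-3\mu\Psi_-(0),\qquad \Psi_+'(0)=\mu\Big(1-\frac6L\Big)\Psi_+(0).
\end{equation}
The boundary conditions decouple in the same variables as the equations.

On the future horizon, $t-x$ and $y$ are regular coordinates, and the passage to
the Regge--Wheeler gauge preserves regularity. The perturbation is regular when
$K$, $\varphi$, $F(H-\gamma W)$ and $(H+\gamma W)/F$ are ingoing. Since $p$ and
$\phi'$ are $O(F)$, the functions $Q$ and $\chi$ are then ingoing. Conversely,
if $Q$ and $\chi$ are ingoing, Eqs.~(\ref{Q1}) and (\ref{Ea}) show that $FW$,
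$K$, $\varphi$, $FH$ and $H+\gamma W$ are ingoing. Equations (\ref{Ea}) and
(\ref{Eb}) also give
\[
(\partial_x-\gamma)\big[A(H+\gamma W)\big]=A(K'+\gamma K+2\phi'\varphi)
=O(F^2e^{-\gamma x}).
\]
For $\gamma\ne-\kappa$ this supplies the missing factor of $F$ in $H+\gamma W$.
Thus regularity means that $\Psi_\pm$ are ingoing.

For $\lambda=0$ there is a single degree of freedom, $\rho(\delta\phi-qK/2)$
with $q=\phi'/p$. It obeys a Schr\"odinger equation with the potential
\cite{AAO}
\[
V_0=\rho''/\rho+AU_{\phi\phi}+2qAU_\phi+q^2(AU+F).
\]
On the MTZ background $q=-2\sqrt6\mu y/D$, and
$V_0=F[2\mu y-\epsilon+24\mu^2(1+6\mu y+y^2)/D^2]$. This equals $V_+$ at
$\lambda=0$. Since $qK=O(x^3)$ for admissible perturbations, Eq.~(\ref{dbc}) is
the condition (\ref{bcP}) on $\Psi_+$. In the gauge $K=h_{tx}=0$ the metric is
recovered from $h_{xx}=Aq\,\delta\phi$ and
$[(h_{tt}+h_{xx})/A]'=2q'\delta\phi$. A suitable integration constant makes it
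smooth at $x=0$. If $\delta\phi$ is ingoing, then because $q'=O(F)$ the metric
becomes regular at the horizon after the redefinition of $t$ that keeps $t-x$
null. The homogeneous sector is therefore the case $\lambda=0$ of
Eq.~(\ref{Pp}).

Both potentials simplify if we write $\Psi_\pm=u_\pm v$ with
\begin{equation}
u_-=s^{-3/2},\qquad u_+=s^{1/2}/D .
\end{equation}
This step is an $S$-deformation in the sense of Ishibashi and Kodama \cite{KI}.
From $(s^a)''/s^a=4aF[(a-1)\epsilon-\mu y]$ and Eq.~(\ref{ids}) we get
\begin{equation}
V_--\frac{u_-''}{u_-}=\lambda F,\qquad
V_+-\frac{u_+''}{u_+}=F(\lambda-8\mu y)-2m\eta=\frac{FL(\lambda-2\mu y)}{D}.
\end{equation}
Moreover, the values of $u_\pm'/u_\pm$ at $x=0$ are exactly the constants in
Eq.~(\ref{bcP}). Both boundary conditions therefore become $v'(0)=0$.

The other sectors are known \cite{KI,ABS,JRR}, and we only bring them to the
same form. On the TBH, Eqs.~(\ref{chi2}) and (\ref{Z}) are already decoupled. We
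take $v=X_2$ and $v=X_1$ respectively, and Eq.~(\ref{bcX}) gives $v'(0)=0$. At
$\lambda=0$ only the scalar field is dynamical, by Birkhoff's theorem.

Vector perturbations of either black hole can be written as
$h_{tI}=\rho^2{\cal A}_tY_I$ and $h_{xI}=\rho^2{\cal A}_xY_I$. Here $Y_I$ is a
divergence-free one-form with Hodge eigenvalue $\lambda\geq0$. With
$v=\rho^2(\gamma{\cal A}_x-{\cal A}_t')/F$, the Einstein equations are
$v'=-L\rho^2{\cal A}_t$ and $\gamma v=-L\rho^2{\cal A}_x$. Admissibility gives
${\cal A}_t=O(x^2)$, which selects the solution with $v$ and $v'$ bounded.
Tensor perturbations are $h_{IJ}=\rho^2vY_{IJ}$, with $Y_{IJ}$ transverse and
trace-free. They obey $(\rho^2v')'=\gamma^2\rho^2v$, and admissibility selects
$v=O(x^3)$.

We have arrived at our first result. {\it At every temperature, the QNM problem
of either black hole splits into independent equations}
\begin{equation}\label{master}
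-\frac1P(Pv')'+Fw\,v=\omega^2v ,
\end{equation}
{\it for an ingoing function $v$, with $P$, $w$ and the condition at $x=0$ given
in Table I.}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
\hline\hline
channel & harmonics & $P$ & $w$ & at $x=0$\\ \hline
MTZ polar $+$ & $\lambda\ge0$ & $s/D^2$ & $L(\lambda-2\mu y)/D$ & $v'=0$\\
MTZ polar $-$ & $\lambda>0$ & $s^{-3}$ & $\lambda$ & $v'=0$\\
TBH scalar field & $\lambda\ge0$ & $1$ & $\lambda+2\mu y$ & $v'=0$\\
TBH polar metric & $\lambda>0$ & $D^{-2}$ & $\lambda L/D$ & $v'=0$\\
vector (both) & $\lambda\ge0$ & $\rho^{-2}$ & $L$ & $v,v'$ bounded\\
tensor (both) & & $\rho^{2}$ & $0$ & $v=O(x^3)$\\ \hline
\end{tabular}
\caption{The decoupled perturbation equations (\ref{master}).}
\end{table}

\section{The exchange of stability at the critical temperature}

In every channel $P\bar vv'$ vanishes at $x=0$. For real $\omega\ne0$ the flux
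$P\,{\rm Im}(\bar vv')$ is constant, and hence zero. At the horizon it equals
$\omega P|v|^2$. The ingoing amplitude therefore vanishes, and so does $v$.

For ${\rm Im}\,\omega>0$ an ingoing solution decays as $x\to\infty$, and
Eq.~(\ref{master}) gives
\begin{equation}\label{energy}
\omega^2\int_0^\infty P|v|^2dx={\cal E}[v]\equiv
\int_0^\infty P\big(|v'|^2+Fw|v|^2\big)dx .
\end{equation}
A growing mode thus has purely imaginary frequency and ${\cal E}<0$. By Table I,
$w\ge0$ except in two cases: the $+$ channel of the MTZ black hole with $\mu>0$,
and the scalar channel of the TBH with $\mu<0$. This proves mode stability of
the MTZ black hole for $T\le T_c$ and of the TBH for $T\ge T_c$.

In the two remaining cases, the operator in Eq.~(\ref{master}) is unitarily
equivalent to a self-adjoint Schr\"odinger operator on the half-line with a
bounded, exponentially decaying potential. Its essential spectrum is
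$[0,\infty)$. Any trial function with ${\cal E}<0$ then implies a negative
eigenvalue, whose eigenfunction is a growing QNM. For $v=e^{-\delta x}$ and
$\delta\to0$, ${\cal E}$ tends to $\int PFw\,dx$. On the TBH this integral is
$(\lambda+\mu/r_+)/r_+$. The TBH is therefore unstable in every harmonic with
$\lambda<(1-r_+^2)/2$, and for $T<T_c$ this includes $\lambda=0$.

For the $+$ channel with $\mu>0$ we may take $v$ real. In the variable $y$,
\begin{equation}\label{Ey}
{\cal E}[v]=\int_0^1\Big[\frac{s^2F}{D^2}\,v_y^2
+\frac{L(\lambda-2\mu y)}{D^3}\,v^2\Big]dy .
\end{equation}
The second coefficient can be written as
\begin{equation}\label{split}
\frac{L(\lambda-2\mu y)}{D^3}
=\lambda\frac{d}{dy}\frac{y(1-y)}{D^2}+\frac{2\Theta y}{D^3},
\qquad \Theta=\lambda L-2\mu(1-\lambda).
\end{equation}
The first term integrates to zero, so there is a growing mode whenever
$\Theta<0$. In particular there is one at $\lambda=0$ for every $\mu>0$.

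The same identity gives a nearly matching condition for stability. If
$\lambda\ge2\mu$, then $w\ge0$. If $\lambda<2\mu$, we integrate by parts to get
\[
{\cal E}[v]=\int_0^1\Big[s^2Fv_y^2-2\lambda y(1-y)\,vv_y
+\frac{2\Theta y}{D}\,v^2\Big]\frac{dy}{D^2}.
\]
The integrand is non-negative if $2\Theta s^2(1+y)\ge\lambda^2Dy(1-y)$. For
$\lambda<2\mu$ we have $Dy\le2+8\mu y=2s^2$, so $\Theta\ge\lambda^2$ is
sufficient. This is the condition $\mu(1-\lambda)\le\lambda$. In particular, no
harmonic with $\lambda\ge1$ is ever unstable.

Finally, a harmonic with $\lambda<1$ carries at most one growing mode. If it
carried two, a nonzero combination of them would have ${\cal E}<0$ and vanish at
$y=0$. Writing this combination as $v=yf$ and integrating Eq.~(\ref{Ey}) by
parts, we would have
\[
{\cal E}=\int_0^1\Big\{s^2Fy^2f_y^2+y\Big[2ys^2+wy
+\frac{4\mu F(1-\lambda+6\mu y)}{D}\Big]f^2\Big\}\frac{dy}{D^2}.
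\]
Since $w\ge-2\mu y$, the square bracket is positive, which is a contradiction.

This completes the proof of our main result. {\it With all perturbations of the
metric and the scalar field included, the MTZ black hole is mode stable if and
only if $T\le T_c$, and the TBH if and only if $T\ge T_c$. For $T>T_c$ the
growing modes of the MTZ black hole lie in the $+$ channel and do not oscillate.
Each harmonic carries at most one of them, and it carries}
\begin{equation}\label{window}
\text{exactly one if }\ \mu(1-\lambda)>\lambda+\tfrac12\lambda^2,\qquad
\text{none if }\ \mu(1-\lambda)\le\lambda .
\end{equation}

The two thresholds in Eq.~(\ref{window}) both behave as $\lambda\simeq\mu$ near
$T_c$, and both tend to $\lambda=1$ at high temperature. If the first nonzero
eigenvalue of $\Sigma$ is at least one, the MTZ black hole has exactly one
growing mode at every $T>T_c$.

\section{The quasinormal modes near the critical point}

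The ingoing solution, normalized at the horizon, is a Frobenius solution. It
depends analytically on $\gamma$, $\lambda$ and $\mu$ as long as $\gamma/\kappa$
is not a negative integer. In the polar and vector channels, inserting it in the
boundary condition gives an analytic function $J(\gamma,\lambda,\mu)$ whose
zeros are the QNMs. Each simple zero at $\mu=0$ therefore continues analytically
through the critical point.

We first identify the mode that drives the transition. At $\mu=\lambda=0$, the
MTZ $+$ channel and the TBH scalar channel both have constant $P$ and $w=0$.
Then $v=e^{-\gamma x}$ and $J=v'(0)=-\gamma$. The simple zero $\gamma=0$ is the
marginal mode of \cite{Belin}. To follow it, put $v=e^{-\gamma x}f$.
Equation (\ref{master}) becomes $(Pf')'-2\gamma Pf'-\gamma P'f=PFwf$, with
$f'(0)=\gamma f(0)$. Integration gives
\[
\gamma\Big[(Pf)\big|_{x=\infty}+\int_0^\infty Pf'dx\Big]
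=-\int_0^\infty PFwf\,dx .
\]
At lowest order $f=1$ and $F\,dx=dy$, so $\gamma=-\int_0^1w\,dy$. Using Table I
and Eq.~(\ref{muT}), we find
\begin{equation}\label{soft}
\omega_{\rm MTZ}=i\big[\pi(T-T_c)-\lambda\big],\qquad
\omega_{\rm TBH}=i\big[-\pi(T-T_c)-\lambda\big],
\end{equation}
up to terms of second order in $T-T_c$ and $\lambda$. At $\lambda=0$ the two
frequencies cross the origin in opposite directions. On the stable branch the
damping time diverges as $1/(\pi|T-T_c|)$, with the same coefficient on both
sides of $T_c$. This mode could not appear in \cite{Shen}, where a Dirichlet
condition and $\lambda>1/4$ were used.

We turn to the slope, and take $\lambda=\xi^2+1/4$ with $\xi>0$. In the polar
and vector channels, $\Psi=\sqrt P\,v$ obeys $-\Psi''+V\Psi=\omega^2\Psi$ with
\begin{equation}
V=F\big[\lambda+c\mu y+O(\mu^2)\big].
\end{equation}
The polar channels have $\Psi'(0)=b\mu\Psi(0)$, where, in the order of Table I,
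\begin{equation}
(c,b)=\Big(\frac{24}L-10,\ 1-\frac6L\Big),\quad (6,-3),\quad (2,0),\quad
\Big(\frac{24}L-6,\ -\frac6L\Big).
\end{equation}
The vector channel has $c=-6$ and $\Psi(0)=0$. The Maxwell equation of
\cite{KMPS} and the frozen-metric MTZ equation of \cite{Shen} are also of this
Dirichlet type, with $c=0$ and $c=2$ respectively.

On the TBH we rename $y\sqrt{1+2\mu y}$ as $y$. Both backgrounds then have
$F=1-y^2$ and $y'=sF$ with $s=1+2\mu y+O(\mu^2)$. Let $y=\tanh\tau$ and
$\Phi=\sqrt s\,\Psi$, and let a dot denote $d/d\tau$. To first order in $\mu$,
\begin{equation}\label{PT}
\ddot\Phi=\Big\{\gamma^2+\lambda F
+\mu y\big[(c-2-4\lambda)F-4\gamma^2\big]\Big\}\Phi ,
\end{equation}
with $\dot\Phi(0)=(b+1)\mu\Phi(0)$ or $\Phi(0)=0$.

At $\mu=0$ this is the P\"oschl--Teller equation. With $\lambda=-\nu(\nu+1)$,
its ingoing solution is the Legendre function $P_\nu^{-\gamma}(y)$. For this
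solution
\[
\dot\Phi(0)\propto\Big[\Gamma\Big(\frac{\gamma-\nu}2\Big)
\Gamma\Big(\frac{\gamma+\nu+1}2\Big)\Big]^{-1},\qquad
\Phi(0)\propto\Big[\Gamma\Big(\frac{\gamma-\nu+1}2\Big)
\Gamma\Big(\frac{\gamma+\nu+2}2\Big)\Big]^{-1}.
\]
We recover the known frequencies \cite{Aros,KMPS}
\begin{equation}
\omega_N=\xi-i\big(N+\tfrac12\big)
\end{equation}
and their mirror images $-\bar\omega_N$. The integer $N\geq0$ is even in the
polar channels and odd in the Dirichlet ones. All these zeros are simple.

For fixed $N$, $c$ and $b$, the derivative
$d\gamma/d\mu=-\partial_\mu J/\partial_\gamma J$, taken at $\mu=0$ and
$\nu=\gamma+N$, is meromorphic in $\gamma$. We may therefore compute it for real
$\gamma>0$, where the mode is a bound state, and then continue it. With
$\int_0^\infty\Phi^2d\tau=1$, first-order perturbation theory gives
\begin{equation}\label{RS}
-2\gamma\frac{d\gamma}{d\mu}=(c-2-4\lambda)\langle yF\rangle
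-4\gamma^2\langle y\rangle+(b+1)\Phi(0)^2 .
\end{equation}
Integrating the derivative of $(\gamma^2+\lambda F)\Phi^2-\dot\Phi^2$ yields
\begin{equation}\label{yF}
2\lambda\langle yF\rangle=(\gamma^2+\lambda)\Phi(0)^2-\dot\Phi(0)^2 .
\end{equation}

To find the other terms, let $\Phi_k$ be the normalized state with the same
$\gamma$ and with $\nu=\nu_k=\gamma+k$. It has parity $(-1)^k$, and
$\Phi_0\propto F^{\gamma/2}$. The standard ladder relations are
\begin{equation}\label{ladder}
(\partial_\tau+\nu_ky)\Phi_k=e_k\Phi_{k-1},\qquad
(-\partial_\tau+\nu_ky)\Phi_{k-1}=e_k\Phi_k,\qquad e_k^2=k(2\gamma+k).
\end{equation}
Put $t_l=\Phi_{2l}(0)^2$. At $\tau=0$ these relations give
$\dot\Phi_{2l+1}(0)^2=e_{2l+1}^2t_l=e_{2l+2}^2t_{l+1}$. Starting from the
normalization of $\Phi_0$, we get
\begin{equation}
t_l=\frac{2\gamma}{\pi}R(l)R(\gamma+l),\qquad
R(u)=\frac{\Gamma(u+\frac12)}{\Gamma(u+1)}.
\end{equation}
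Equation (\ref{ladder}) also gives
$e_k(\Phi_k^2-\Phi_{k-1}^2)=-\partial_\tau(\Phi_k\Phi_{k-1})$, so that
$e_k(\langle y\rangle_k-\langle y\rangle_{k-1})
=\int_0^\infty F\Phi_k\Phi_{k-1}d\tau$. The Wronskian
$\dot\Phi_k\Phi_{k-1}-\Phi_k\dot\Phi_{k-1}$ has derivative
$-2\nu_kF\Phi_k\Phi_{k-1}$ and equals $e_kt_{\lfloor k/2\rfloor}$ at $\tau=0$.
Together with $\langle y\rangle_0=t_0/(2\gamma)$, this shows that
\begin{equation}\label{ymean}
\langle y\rangle_N=\sum_{k=0}^N\frac{t_{\lfloor k/2\rfloor}}{2(\gamma+k)} .
\end{equation}

We now continue to $\gamma=-N-\frac12-i\xi$. The reflection formula gives
$R(\gamma+l)=i\coth(\pi\xi)R(N-l+i\xi)$. With $a_l=R(l)R(N-l+i\xi)$,
Eqs.~(\ref{RS})--(\ref{ymean}) become
\begin{equation}\label{shift}
\frac{d\omega_N}{d\mu}\bigg|_{\mu=0}=\frac{\coth\pi\xi}{\pi}
\bigg[2\gamma^2\sum_{k=0}^N\frac{a_{\lfloor k/2\rfloor}}{N-k+\frac12+i\xi}
+C_N\,a_{\lfloor N/2\rfloor}\bigg],
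\end{equation}
where
\[
C_N=\begin{cases}
(c-2-4\lambda)(\gamma^2+\lambda)/(2\lambda)+b+1, & N\text{ even},\\[2pt]
-(c-2-4\lambda)N(2\gamma+N)/(2\lambda), & N\text{ odd}.
\end{cases}
\]

This formula can be compared with published frequencies. For $c=0$ and $\xi=1$
it gives $d\omega_1/d\mu\simeq0.89-1.82i$ and $d\omega_3/d\mu\simeq4.36-4.91i$.
At $\mu=-0.029$ the first-order frequencies are then $0.974-1.447i$ and
$0.874-3.358i$. The values in Table 4 of \cite{KMPS} are $0.972-1.446i$ and
$0.859-3.352i$.

For large $N$ we use $R(u)=u^{-1/2}[1+O(1/u)]$. The terms with $k\le N/2$ have
$a_{\lfloor k/2\rfloor}=O\big([(k+1)N]^{-1/2}\big)$ and contribute $O(1/N)$ to
the sum. The others have
$a_{\lfloor k/2\rfloor}=2/N+O\big((N-k+1)/N^2\big)$ and contribute
$(2/N)\ln N+O(1/N)$. Since $C_Na_{\lfloor N/2\rfloor}=O(N)$,
\begin{equation}\label{largeN}
\frac{d\omega_N}{d\mu}\bigg|_{\mu=0}=\frac4\pi\coth(\pi\xi)\,N\ln N+O(N).
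\end{equation}
The leading term is real, positive and independent of $c$ and $b$.

Let $S_N=\Delta\,{\rm Im}\,\omega/\Delta\,{\rm Re}\,\omega$ be the slope of the
line joining the lowest mode of a tower to $\omega_N$. Equations (\ref{muT}) and
(\ref{largeN}) give our last result. {\it In every polar and vector channel of
both black holes, and for every $\xi>0$,}
\begin{equation}\label{slope}
\lim_{T\to T_c}(T-T_c)\,S_N=-\frac{\tanh\pi\xi}{4\ln N}
\Big[1+O\Big(\frac1{\ln N}\Big)\Big].
\end{equation}
{\it For each sufficiently large $N$, the slope is therefore positive just below
$T_c$, infinite at $T_c$, and negative just above it.} The limit is taken at
fixed $N$. Equation (\ref{slope}) says nothing about $N\to\infty$ at fixed mass,
the regime of the analytic estimates in \cite{KMPS}.

\section{Conclusions and discussions}

The polar perturbations of the MTZ black hole reduce to two independent
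equations with separate boundary conditions. This removes the two approximations
of \cite{Shen}, the frozen metric and the restriction to the neighborhood of
$T_c$. Stability then depends on a single factor in Table I, which is
$\lambda-2\mu y$ for the hairy black hole and $\lambda+2\mu y$ for the bare one.
At every positive $T\ne T_c$ exactly one of the two is mode stable, and it is
the one with the lower free energy.

The two signatures of $T_c$ in the spectrum have different meanings. The
reversal of slope is real and survives the back-reaction. However,
Eq.~(\ref{slope}) holds equally for the metric perturbations of the TBH, which
do not involve the scalar field. The reversal therefore also takes place in pure
Einstein gravity, so it marks the change of sign of the mass and does not by
itself imply a phase transition. The mode (\ref{soft}) depends on the scalar
field and on its boundary condition, and it is the one that crosses into the
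upper half-plane.

Our statements concern linear modes under the boundary condition (\ref{bc}). We
have not addressed nonlinear stability or the end point of the instabilities.
For an individual harmonic between the two bounds in Eq.~(\ref{window}), the
existence of a growing mode is left open. We have also not treated the
transition to the AdS soliton considered in \cite{Shen}. It would be interesting
to know whether the decoupling extends to the charged MTZ solution and to the
larger hairy families of \cite{Ren}.

\end{document}
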